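\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{\bf\Large Rigidity of Black Hole Shadows and the M2-brane Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We ask whether the M2-brane number can be read from the shadow of a four
dimensional black hole in M-theory. We consider a rotating, non-extremal
Kerr--Newman--AdS black hole, seen off its axis by an observer whose finite
distance, inclination and velocity are all unknown. We prove that any arc of
the edge of the shadow determines the inclination, and the mass, spin, charge
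and distance in units of the AdS radius. It also determines the velocity up to
one reflection. The arc and the mass in Planck units therefore fix the brane
number uniquely. The proof holds for any value of the cosmological constant.
When the latter vanishes, it excludes the discrete degeneracies of Kerr--Newman
shadows left open by Mars, Paganini and Oancea. The result extends to extremal
black holes, except at one special distance in AdS, where we show that it can
fail. We also prove a convexity property of the shadow and derive a lower bound
on the brane number from its angular size.
\\[2mm]
{\bf Keywords}: Black holes, Shadows, Inverse problem, M2-branes, M-theory.
\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

The shadow of a black hole was computed long before it could be observed
\cite{Synge,Bardeen}. Since the Event Horizon Telescope (EHT) image of
$M87^\star$ \cite{EHT}, it has been widely used to constrain models of gravity.
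Its edge is known in closed form for charged rotating black holes with a
cosmological constant \cite{GPL}, and several observables have been designed to
estimate parameters from it \cite{HiokiMaeda,Afrin}.

In M-theory, $N$ coincident M2-branes generate the background
$AdS_4\times\mathbb S^7$ \cite{Maldacena}. Belhaj et al.\ \cite{Belhaj} studied
the shadows of neutral black holes in this background. They described how the
size and the distortion vary with $N$, reported cardioid shapes, and proposed
$N=193$ by matching a model of $M87^\star$. Their contours refer to one
prescribed observer. However, the shadow also changes with the charge and with
the position and velocity of the observer. A match determines $N$ only if these
quantities cannot compensate a change of $N$.

This uniqueness problem has been open even without a cosmological constant.
Mars, Paganini and Oancea \cite{MPO} formulated it for observers in arbitrary
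motion. They proved that off-axis Kerr--Newman shadows have no
\emph{continuous} degeneracy, and left aside both discrete degeneracies and the
cosmological constant. Hioki and Miyamoto \cite{HiokiMiyamoto} obtained
uniqueness for a prescribed observer, comparing two contours at equal values of
the photon orbit radius. Recently, Hioki \cite{Hioki} proved that an arc of the
Kerr critical curve seen from infinity determines the spin and the inclination,
up to rigid motions of a screen whose scale is known. His proof uses the
algebraic curve of Gralla and Lupsasca \cite{GL}. Wong and Mummery \cite{WM}
have since given a polynomial equation for the critical curve at finite distance
in the Pleba\'nski--Demia\'nski family.

The aim of this paper is to solve the global problem for the
Kerr--Newman--(A)dS family at finite distance. We show that one arc determines
all five dimensionless parameters, with the whole Lorentz group left free. We
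take the notion of degeneracy from \cite{MPO}, and the idea of passing from an
arc to an irreducible algebraic curve from \cite{Hioki}. The new ingredient is a
description of that curve by three quartic polynomials with vanishing quadratic
invariant. It reduces the search for degeneracies to one quadratic equation,
which has no admissible root.

The paper is organized as follows. In section 2, we fix the M-theory dictionary
and discuss non-rotating solutions. In section 3, we describe the shadows of
rotating solutions. The reconstruction theorem is stated and proved in section
4. In section 5, we apply the results to the brane number. The last section
contains conclusions and open questions.

\section{Shadows of non-rotating black holes and the brane number}

Four dimensional Einstein--Maxwell theory with cosmological constant $-3/L^2$ is
a consistent truncation of eleven dimensional supergravity on a seven-sphere of
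radius $2L$ \cite{CEJM,GV}. With $G_{11}=16\pi^7\ell_p^9$, flux quantization and
$G_4=G_{11}/{\rm Vol}(\mathbb S^7)$ give
\begin{equation}\label{dict}
L^6=\frac{\pi^2}{2}\,N\ell_p^6,\qquad
\frac{L^2}{G_4}=\frac{2\sqrt2}{3}\,N^{3/2}.
\end{equation}
Ref.~\cite{Belhaj} has the same $L$ but evaluates the volume at radius $L$,
which multiplies $G_4$ by $2^7$. This affects only numerical constants in
section 5. As in that work, light rays are null geodesics of the four
dimensional metric. We write $\lambda=1/L^2$.

The non-rotating solution has $-g_{tt}=f(r)=1-2m/r+q^2/r^2+\lambda r^2$. A static
observer at $r_O$ sees a circular shadow whose angular radius $\rho$ obeys
\cite{Synge,GPL}
\begin{equation}
\sin^2\rho=\frac{r_0^2\,f(r_O)}{r_O^2\,f(r_0)},\qquad
r_0=\frac{3m+\sqrt{9m^2-8q^2}}{2}.
\end{equation}
This radius depends on $N$. However, a change of frame acts on the sky through
the orthochronous Lorentz group $O^+(3,1)$, which is the conformal group of the
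sphere, and any circle can be mapped to any other. A circular shadow thus
carries no information on $N$ when the velocity is unknown \cite{MPO}. The same
holds on the axis of a rotating black hole, where the edge is again a circle.

\section{Shadows of rotating charged black holes in M-theory}

\subsection{Null geodesics}

The rotating solution is the Kerr--Newman--AdS metric \cite{Carter,CCK}
\begin{equation}
ds^2=-\frac{\Delta}{\Sigma}\Big(dt-\frac{a\sin^2\theta}{\Xi}d\phi\Big)^2
+\Sigma\Big(\frac{dr^2}{\Delta}+\frac{d\theta^2}{\Delta_\theta}\Big)
+\frac{\Delta_\theta\sin^2\theta}{\Sigma}
\Big(a\,dt-\frac{r^2+a^2}{\Xi}d\phi\Big)^2,
\end{equation}
where $\Sigma=r^2+a^2\cos^2\theta$, $\Delta_\theta=1-\lambda a^2\cos^2\theta$,
$\Xi=1-\lambda a^2$ and
\begin{equation}
\Delta(r)=\lambda r^4+\epsilon r^2-2mr+z,\qquad
\epsilon=1+\lambda a^2,\qquad z=a^2+q^2 .
\end{equation}
M-theory requires $\lambda>0$, but we allow any real $\lambda$ until section 5.

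A \emph{configuration} $\cC$ consists of parameters with $m>0$, $a\ge0$,
$\Xi>0$ and of an observation point $(r_O,\theta_O)$ outside a horizon. That is,
$\Delta(r_+)=0$ for some $0<r_+<r_O<\infty$, and $\Delta>0$ on $(r_+,r_O]$. The
\emph{exterior} is the maximal interval $(r_+,r_c)$ on which $\Delta>0$, with
$r_c=\infty$ if $\lambda\geq0$. Unless stated otherwise, we assume
$a\sin\theta_O\neq0$.

The only possible multiple root of $\Delta$ is a double root at $r_+$, which is
the extremal case. Indeed, for $\lambda\ge0$ one has $\Delta''>0$ on the real
line, and a conjugate pair of double roots would leave no room for $r_+$. For
$\lambda<0$, since $\Delta(0)>0$, there is one negative root, the root $r_c$,
and two roots in $(0,r_+]$ counted with multiplicity.

We set
\begin{equation}
p=a\cos\theta_O,\qquad \Delta_O=\Delta(r_O),\qquad
D=(a^2-p^2)(1-\lambda p^2)>0,
\end{equation}
and note that
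\begin{equation}\label{Xi}
(\epsilon-2\lambda p^2)^2-4\lambda D=\Xi^2,\qquad
\epsilon-2\lambda p^2>0\quad\text{if }\lambda\ge0 .
\end{equation}
A photon has energy $E$, angular momentum $L_z$ and Carter constant $K$. Let
$\Phi=a^2E-a\Xi L_z$. Separation of the Hamilton--Jacobi equation
\cite{Carter,GPL} gives the radial potential
\begin{equation}\label{R}
\cR(x)=(x^2E+\Phi)^2-K\Delta(x),\qquad \Sigma^2\dot r^2=\cR(r).
\end{equation}
Carter's orthonormal frame is the one in which the metric is written above. Up
to a common factor, the temporal, radial, polar and azimuthal components of the
momentum at the observer are given by
\begin{equation}\label{k}
k_0=\frac{r_O^2E+\Phi}{\sqrt{\Delta_O}},\qquad
k_3=\frac{\Phi-p^2E}{\sqrt D},\qquad
k_1^2=k_0^2-K,\qquad k_2^2=K-k_3^2 .
\end{equation}
We define angles on the sky by
$(k_1,k_2,k_3)=k_0(\cos\rho,\sin\rho\cos\psi,\sin\rho\sin\psi)$.

A spherical orbit of radius $r$ satisfies $\cR(r)=\cR'(r)=0$. Up to the
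normalization of the momentum, the solution is
\begin{equation}\label{EPK}
E=\tfrac12\Delta'=2\lambda r^3+\epsilon r-m,\qquad
\Phi=\epsilon r^3-3mr^2+2zr,\qquad K=4r^2\Delta,
\end{equation}
so that $r^2E+\Phi=2r\Delta$. From now on $E,\Phi,K$ denote these polynomials.
Since $\cR$ has no cubic term and its linear coefficient is $2mK$, it factorizes
as
\begin{equation}\label{fact}
\cR(x)=(x-r)^2\Big[A\,(x+r)^2-\frac{mK}{r}\Big],\qquad A=E^2-\lambda K .
\end{equation}
The \emph{critical curve} is the set of real directions obtained from
Eqs.~\eqref{k} and \eqref{EPK}, with $r$ in the exterior and with $k_1$ of the
sign of $r_O-r$.

\subsection{Shape of the shadow}

For two polynomials we write $[F,H]=F'H-FH'$. The basic object is the quartic
\begin{align}\label{W}
W=\tfrac12[\Phi,E]
&=3m\lambda r^4+(\epsilon^2-4\lambda z)r^3-3m\epsilon r^2+3m^2r-mz\nonumber\\
&=rE^2-(4\lambda r^3+m)\Delta .
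\end{align}
Expanding both sides, one checks that
\begin{equation}\label{ids}
\begin{aligned}
W'&=3(E^2-\lambda K), & 2r\,(rW'-2W)&=\epsilon K-2E\Phi,\\
rW'-3W&=3m\Delta, & r^3(rW'-4W)&=zK-\Phi^2 .
\end{aligned}
\end{equation}
Since $W(r_+)\ge0$ and $(W/r^3)'=3m\Delta/r^4$, we have $W>0$ in the exterior.

Consider $h(X)=\sqrt{\Delta(\sqrt X)}$. Its tangent line at $X=r^2$ is
\begin{equation}\label{T}
T_r(X)=\frac{XE+\Phi}{\sqrt K},\qquad\text{with}\qquad
\partial_rT_r(X)=\frac{4r\,(r^2-X)\,W}{K^{3/2}} .
\end{equation}
The slope decreases with $r$, so $h$ is strictly concave. The critical curve
reads
\begin{equation}\label{su}
s\equiv\sin\psi=\frac{T_r(-p^2)}{\sqrt D},\qquad
u\equiv\frac1{\sin\rho}=\frac{T_r(r_O^2)}{\sqrt{\Delta_O}} .
\end{equation}
By Eq.~\eqref{T}, $ds/dr>0$ in the exterior, and $u$ has a non-degenerate
minimum, equal to $1$, at $r=r_O$. As $r\to r_c$, $s$ tends to $+\infty$ if
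$\lambda\le0$, and to $(\epsilon-2\lambda p^2)/(2\sqrt{\lambda D})>1$ if
$\lambda>0$. In the non-extremal case, $s\to-\infty$ as $r\to r_+$. Each $\psi$
then selects exactly one $r$, and the critical curve is a smooth simple closed
curve $\rho=\rho(\psi)$. For $\lambda=0$ this argument is due to Paganini and
Oancea \cite{PO}.

This curve is the edge of the shadow. Indeed, any ray with Carter constant $1$
defines a line $T(X)$ through the point $(-p^2,\sqrt D\sin\psi)$, with
$T(r_O^2)=\sqrt{\Delta_O}/\sin\rho$, and its radial potential is $T^2-h^2$. If
the line is steeper than the tangent through that point, the ray has no turning
point. If it is less steep, concavity produces a barrier on the side of $r_O$
where the tangency lies, and none on the other side. Hence the rays that are
traced back to the horizon are those with $\rho<\rho(\psi)$.

In the extremal case, $s$ has a finite negative limit at $r_+$. For smaller
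values of $\sin\psi$, the tangent is replaced by the line through $(r_+^2,0)$.
This is a linear condition on $(k_0,k_3)$, so the critical curve is completed,
when necessary, by an arc of a circle. This is the familiar near-horizon segment
\cite{Bardeen}.

We can now settle the question of indented shapes. In the plane of direction
cosines $(k_2,k_3)/k_0$, the critical curve has polar radius $1/u$, so its
curvature has the sign of $u+d^2u/d\psi^2$. Eq.~\eqref{T} gives
\begin{equation}
\frac{du}{ds}=\sqrt{\frac D{\Delta_O}}\;\frac{r^2-r_O^2}{r^2+p^2},
\end{equation}
which increases with $r$. Since $T_r$ is affine and $T_r(r^2)=\sqrt\Delta$, we
obtain
\begin{equation}\label{convex}
u+\frac{d^2u}{d\psi^2}
=\frac{r_O^2+p^2}{r^2+p^2}\sqrt{\frac{\Delta(r)}{\Delta_O}}
+(1-s^2)\frac{d^2u}{ds^2}>0 .
\end{equation}
In this projection, the critical curve is therefore strictly convex for all
parameters. This extends the known convexity for a distant Kerr observer
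\cite{GL}.

For $\lambda\geq0$, we may multiply $u$ by $\sqrt{\Delta_O}/r_O^2$ and let
$r_O\to\infty$. The inequality survives, so the curve $(k_2,k_3)/E$ is strictly
convex. At $q=0$ and $\theta_O=\pi/2$, it equals $(\pm\sqrt\eta,\,a-\Xi\xi)$ in
the notation of \cite{Belhaj}, and is an affine image of the contour
$(-\xi,\pm\sqrt\eta)$ used there. Photon orbits outside the horizon thus cannot
give that contour an indentation or a cusp, for any $N$.

\section{Reconstruction from an arc of the shadow}

We call a configuration with $a\sin\theta_O\ne0$ \emph{exceptional} if it is
extremal and
\begin{equation}\label{exc}
\lambda\, r_+^3\, r_O=a^2+q^2 ,
\end{equation}
and \emph{regular} otherwise. In particular, it is regular whenever it is
non-extremal or $\lambda\le0$. Let $\sigma_i$ be the reflection $k_i\to-k_i$,
and let $V=\{1,\sigma_1,\sigma_2,\sigma_1\sigma_2\}$. We identify the skies of
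different configurations through their Carter frames.

\begin{theorem}
Let $\cC$ be a regular configuration. Let $\tilde\cC$ be any configuration,
possibly with $\tilde a\sin\tilde\theta_O=0$. Suppose that $g\in O^+(3,1)$ maps
an arc of positive length of the critical curve of $\cC$ into the edge of the
shadow of $\tilde\cC$. Then the five numbers
\begin{equation}\label{five}
\frac m{r_O},\qquad \frac a{r_O},\qquad \frac{q^2}{r_O^2},\qquad
\lambda r_O^2,\qquad \cos^2\theta_O
\end{equation}
are the same for $\cC$ and $\tilde\cC$. Moreover, $g=1$ or $g=\sigma_2$.
\end{theorem}

The critical curve depends only on the numbers \eqref{five} and is invariant
under $\sigma_2$, so nothing more can be recovered from it. The proof occupies
sections 4.1 to 4.4.

\subsection{Three quartics}

We regard polynomials in $r$ as binary forms on $\mathbb{CP}^1$, so that a drop
in degree counts as a root at infinity. A M\"obius map
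$\varphi(y)=(\alpha y+\beta)/(\gamma y+\delta)$ acts on a form of degree $j$ by
$\varphi^*F=(\gamma y+\delta)^jF(\varphi(y))$. We use two classical facts
\cite{Olver}. First, the bracket of two forms of degree $j$ transforms as a form
of degree $2j-2$, up to a non-zero constant. Second, for a quartic
$F=\sum f_jr^j$, the invariant
\begin{equation}
\langle F,F\rangle=12f_0f_4-3f_1f_3+f_2^2
\end{equation}
and the associated symmetric bilinear form are only multiplied by
$(\alpha\delta-\beta\gamma)^4$.

Let $F_{X,c}=3r^4-4cr^3+6Xr^2-X^2$ and $D_{X,c}=\lambda X^2+\epsilon X-mc+z$.
Direct substitution gives
\begin{equation}\label{null}
\langle W,W\rangle=\langle F_{X,c},F_{X,c}\rangle=0,\qquad
\langle W,F_{X,c}\rangle=-18\,m\,D_{X,c},
\end{equation}
while the four identities \eqref{ids} combine into
\begin{equation}\label{master}
[W,F_{X,c}]=3\big(D_{X,c}\,K-(XE+\Phi)^2\big).
\end{equation}
The choices $(X,c)=(r_O^2,2r_O)$ and $(X,c)=(-p^2,q^2/m)$ define
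\begin{equation}\label{W12}
W_1=(r-r_O)^3(3r+r_O),\qquad
W_2=3r^4-\frac{4q^2}{m}r^3-6p^2r^2-p^4,
\end{equation}
with $D_{X,c}=\Delta_O$ and $D_{X,c}=D$ respectively. Hence
$\langle W,W_i\rangle\neq0$, and Eq.~\eqref{k} becomes
\begin{equation}\label{U}
k_1^2=U_1\equiv-\frac{[W,W_1]}{3\Delta_O},\qquad
k_2^2=U_2\equiv\frac{[W,W_2]}{3D}.
\end{equation}

A quartic with one triple and one simple root is proportional to $y^3$ in a
suitable M\"obius coordinate $y$. For any quartic $F=\sum f_jy^j$,
\begin{equation}\label{normal}
[F,y^3]=y^2\,(f_4y^4-f_2y^2-2f_1y-3f_0),\qquad
\langle F,y^3\rangle=-\tfrac32f_1 .
\end{equation}
For $W_1$, such a coordinate is
\begin{equation}\label{y}
y=\frac{r_O-r}{r_O+3r},\qquad r=r_O\,\frac{1-y}{1+3y}.
\end{equation}
The polynomial $W$ has degree at least three. By Eqs.~\eqref{W} and \eqref{ids},
it has a triple root exactly in the extremal case, and then
\begin{equation}\label{Wext}
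W=m\,(r-r_+)^3\big(3\lambda r+z/r_+^3\big).
\end{equation}
The fourth root $r_4$, which is infinite if $\lambda=0$, differs from $r_+$
because $\Delta$ has no triple root.

Finally, we record the local behavior of $U_1$ and $U_2$.
\begin{itemize}
\item[(a)] $U_1\ge0$ near $r_O$, with a zero of order exactly two at $r_O$. The
zeros of $U_2$ in the exterior are simple. This follows from $U_1=K(u^2-1)$,
$U_2=K(1-s^2)$ and section 3.2.
\item[(b)] $U_1(0)=m^2r_O^4/\Delta_O>0$, while $U_2$ takes negative values in
every real neighborhood of $0$. Indeed, $U_2(0)=-m^2p^4/D$. If $p=0$, then
$U_2=-4zq^2r^2/a^2+O(r^3)$. If $p=q=0$, then $U_2=4mr^3+O(r^4)$.
\end{itemize}

\subsection{The algebraic curve}

We have $r^2E+\Phi=2r\Delta$, $E(0)\neq0$ and $(\lambda,\epsilon)\ne(0,0)$. So
the cubic forms $E$ and $\Phi$ are coprime, except for one factor $r-r_+$ in the
extremal case. A hat means that this factor, if present, has been removed once
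from $E,\Phi,k_\mu$ and twice from $K,U_i,\cR$. Thus $\hat E$ and $\hat\Phi$ are
coprime forms of degree $d$, where $d=3$ in the non-extremal case and $d=2$ in
the extremal one.

\begin{lemma}\label{L1}
The map $r\mapsto(\hat E^2:\hat E\hat\Phi:\hat\Phi^2:\hat K)$ is injective on
$\mathbb{CP}^1$.
\end{lemma}

\begin{proof}
The image point determines $\hat\cR(x)$ up to a factor. Suppose $\hat K\neq0$.
Then $\hat\cR$ has no cubic term and a non-zero linear term, so it cannot have
two distinct finite multiple roots. If $r$ is finite, it is the multiple root.
If $r=\infty$, then $(\hat E,\hat\Phi,\hat K)=(2\lambda,\epsilon,4\lambda)$, and
$\hat\cR$ is linear and has no finite multiple root.

Suppose $\hat K=0$. Then $r$ is $0$, $\infty$ or a root of $\Delta$, and
$\hat\Phi/\hat E=-r^2$. This determines $r$, since $\Delta(r)-\Delta(-r)=-4mr$.
\end{proof}

\begin{lemma}\label{L2}
Neither $U_2$ nor $U_1U_2$ is a square in $\mathbb C(r)$. The polynomial $U_1$
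is a square if and only if the configuration is exceptional.
\end{lemma}

\begin{proof}
A real polynomial which is a square over $\mathbb C$ cannot change sign. Both
$U_2$ and $U_1U_2$ are positive at a general point of the critical curve, and
both take negative values by (b).

For $U_1$ we use the coordinate \eqref{y}, in which $W$ becomes a quartic $F$
with $f_1\neq0$. The last factor of $[F,y^3]$ in Eq.~\eqref{normal} has a linear
term and no cubic term. It is therefore a square if and only if $f_4=0$ and
$f_1^2=3f_0f_2$. Together with $\langle F,F\rangle=0$, this is equivalent to
$F=f_0\big(1+f_1y/(3f_0)\big)^3$. In other words, $W$ has a triple root and a
simple root at $r=-r_O/3$. By Eq.~\eqref{Wext}, this is the exceptional case.
\end{proof}

Let the configuration be regular. By Lemma \ref{L2}, the field
$\mathbb C(r,\sqrt{U_1},\sqrt{U_2})$ defines a connected compact Riemann surface
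$\cS$. It is a four-sheeted Galois cover of the $r$-line with group $V$. The map
$(\hat k_0:\hat k_1:\hat k_2:\hat k_3)$ sends $\cS$ onto an irreducible curve
$\Gamma\subset\mathbb{CP}^3$ which contains the critical curve.

By Lemma \ref{L1}, a point of $\Gamma$ determines $r$. Since
$(\hat k_0,\hat k_3)$ never vanishes, it also determines $\hat k_1$ and
$\hat k_2$. Hence $\cS\to\Gamma$ is birational, and
\begin{equation}\label{deg}
\deg\Gamma=4d\in\{8,12\}.
\end{equation}
The curve lies in no plane, because $1,k_1,k_2$ are independent over
$\mathbb C(r)$ and $k_3/k_0$ is not constant. Real points of $\Gamma$ lie over
real $r$ or $r=\infty$, again by Lemma \ref{L1}.

The \emph{branches} at a point of $\Gamma$ are its preimages in $\cS$. They lie
over the same $r$, so any two of them are exchanged by an element of $V$ fixing
the point. Such a point has $k_1=0$ if the element is $\sigma_1$, $k_2=0$ if it
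is $\sigma_2$, and $k_1=k_2=0$ if it is $\sigma_1\sigma_2$. Property (a) gives
in addition:
\begin{itemize}
\item[(c)] There are one or two points of $\Gamma$ over $r_O$. Each has $k_1=0$
and exactly two branches. These are exchanged by $\sigma_1$ and not by
$\sigma_2$.
\end{itemize}

\begin{lemma}\label{L3}
Every real point of $\Gamma$ with $k_1=0$ lies over $r_O$.
\end{lemma}

\begin{proof}
At such a point $\hat U_1=0$, $\hat U_2\geq0$ and
$\hat K=\hat k_0^2=\hat k_2^2+\hat k_3^2>0$. In particular $r\ne0$. Also
$r\ne\infty$, since the coefficient of $r^6$ in $U_2$ is $-\Xi^2/D$ by
Eq.~\eqref{Xi}. Moreover $r\neq r_+$: in the non-extremal case $K(r_+)=0$, and
in the extremal case $\hat U_1(r_+)\ne0$ by Eqs.~\eqref{U} and \eqref{Wext}. We
may therefore drop the hats.

Suppose $r\ne r_O$. Since $\cR(r_O)=\Delta_OU_1=0$, Eq.~\eqref{fact} gives
$A(r_O+r)^2=mK/r$, so $A$ has the sign of $r$. If $r>0$, then
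\[
\cR(r_+)=A\,(r_+-r)^2\big[(r_++r)^2-(r_O+r)^2\big]<0 ,
\]
although $\cR(r_+)$ is a square by Eq.~\eqref{R}. If $r<0$, then
$E^2<\lambda K$, so $\lambda>0$. Using $k_3^2\le K$ and Eq.~\eqref{Xi}, we get
\[
2E\Phi=2\sqrt D\,Ek_3+2p^2E^2
\le\big(2\sqrt{\lambda D}+2\lambda p^2\big)K<\epsilon K .
\]
The coefficients of $x^4$ and $x^2$ in $\cR$ are then negative, and $\cR$ is
strictly concave. It cannot have both the double root $r$ and the root $r_O$.
\end{proof}

\subsection{Transformations which respect the two reflections}

\begin{lemma}\label{L4}
Let $\cC$ and $\tilde\cC$ be regular. Let $g\in O^+(3,1)$ satisfy
$g\Gamma=\tilde\Gamma$ and $gVg^{-1}=V$. Then the numbers \eqref{five} agree,
and $g\in V$.
\end{lemma}

\begin{proof}
\emph{Step 1: the radial coordinate.}
The map $g$ permutes the reflections $\sigma_1,\sigma_2$ by some permutation
$\pi$, and preserves the $(k_0,k_3)$ plane. It descends to the quotients by $V$,
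where it is a M\"obius map $\tilde r=\varphi(r)$. This map is real, since it
sends infinitely many real values to real values.

The pulled back pair $(\hat k_0,\hat k_3)$ of $\tilde\cC$ is proportional to a
constant linear transform of the same pair of $\cC$. Both pairs are coprime.
Hence $\tilde d=d$, and the factor of proportionality is a real constant. It
follows that the pull-back of the form $\hat U_i$ of $\tilde\cC$ is a positive
multiple of $\hat U_{\pi(i)}$, and that $\varphi$ matches the roots of the two
brackets $[\hat\Phi,\hat E]$. For $d=3$, this says that
\begin{equation}\label{match}
\varphi^*\tilde W\propto W,\qquad
\varphi^*\tilde U_i=c\,U_{\pi(i)},\quad c>0 .
\end{equation}

For $d=2$, it says that $\varphi$ maps $\{r_+,r_4\}$ to
$\{\tilde r_+,\tilde r_4\}$. Choose coordinates which put these ordered pairs at
$(0,\infty)$. By Eq.~\eqref{normal} and $\langle W,W_i\rangle\neq0$, each
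quartic $\hat U_i$ then has a non-zero linear term and no cubic term. A map
exchanging $0$ and $\infty$ would exchange these two terms. Thus
$\varphi(r_+)=\tilde r_+$, and Eq.~\eqref{match} holds again.

\emph{Step 2: the quartics $W_1$ and $W_2$.}
The equation $[W,F]=0$ forces $F$ to be a multiple of $W$. Eqs.~\eqref{U} and
\eqref{match} therefore give $\varphi^*\tilde W_i=c_1W_{\pi(i)}+c_2W$ with
$c_1\ne0$. Taking the invariant and using Eq.~\eqref{null}, we find
$2c_1c_2\langle W,W_{\pi(i)}\rangle=0$. Hence $c_2=0$.

Suppose that $\pi$ is the transposition. Then $W_2$ has a triple root at
$\varphi^{-1}(\tilde r_O)$, and $U_2\ge0$ near this root by (a). Since
$W_2'=12r(r^2-q^2r/m-p^2)$, a triple root of $W_2$ can only be $r=0$. This
contradicts (b). Therefore
\begin{equation}
\varphi^*\tilde W_1\propto W_1,\qquad \varphi^*\tilde W_2\propto W_2 .
\end{equation}
The first relation means that $y=\kappa\tilde y$ in the coordinates \eqref{y},
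for some real $\kappa\neq0$.

\emph{Step 3: $\kappa=1$.}
Put $b=q^2/(mr_O)$ and $v=p^2/r_O^2$. In the coordinate $y$, the quartic
$W_2/r_O^4$ becomes
\[
3(1-y)^4-4b(1-y)^3(1+3y)-6v(1-y)^2(1+3y)^2-v^2(1+3y)^4=\sum_jw_jy^j,
\]
where
\begin{equation}
\begin{aligned}
w_0&=3-4b-6v-v^2, & w_1&=-12(1+v)^2,\\
w_2&=18+24b+12v-54v^2,\quad & w_4&=3+12b-54v-81v^2 .
\end{aligned}
\end{equation}
Let $\omega_j=-w_j/w_1$ and $\chi=v/(1+v)\in[0,1)$. The charge drops out of the
two combinations
\begin{equation}\label{e1}
6\omega_0+\omega_2=3-8\chi,\qquad 3\omega_0+\omega_4=1-8\chi .
\end{equation}
By step 2, $\tilde\omega_j=\kappa^{j-1}\omega_j$. The same relations for
$\tilde\cC$ thus read
\begin{equation}\label{e2}
\frac{6\omega_0}\kappa+\kappa\,\omega_2=3-8\tilde\chi,\qquad
\frac{3\omega_0}\kappa+\kappa^3\omega_4=1-8\tilde\chi .
\end{equation}
Eliminating $\omega_2$ and $\omega_4$, and then $\omega_0$, we obtain
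\[
(1+\kappa^2)\big[3-8\tilde\chi-\kappa(3-8\chi)\big]
=2\big[1-8\tilde\chi-\kappa^3(1-8\chi)\big].
\]
This factorizes as
\begin{equation}\label{kappa}
(1-\kappa)\Big[(1+8\chi)\kappa^2+(8\chi+8\tilde\chi-2)\kappa
+1+8\tilde\chi\Big]=0 .
\end{equation}
The discriminant of the quadratic factor is
\begin{equation}
64\big[(\chi-\tilde\chi)^2-(\chi+\tilde\chi)\big].
\end{equation}
For $\chi,\tilde\chi\in[0,1)$ it is negative, unless $\chi=\tilde\chi=0$. In that
case the factor is $(1-\kappa)^2$. Hence $\kappa=1$.

\emph{Step 4: the parameters.}
Rescale all lengths in $\tilde\cC$ so that $\tilde r_O=r_O$. Then $\varphi$ is
the identity. From $\tilde W_2=W_2$ we get $\tilde p^2=p^2$ and
$\tilde q^2=\nu q^2$, where $\nu=\tilde m/m$. From $\tilde W\propto W$ and
$rW'-3W=3m\Delta$ we get $\tilde\Delta=\nu\Delta$. Subtracting the charge terms
and comparing the even coefficients gives
\[
(\tilde a^2-X)(1-\tilde\lambda X)=\nu\,(a^2-X)(1-\lambda X)
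\]
for all $X$. Since $\Xi,\tilde\Xi>0$, the smallest positive roots of the two
sides are $\tilde a^2$ and $a^2$. Thus $\tilde a=a$ and $\nu=1$, and the numbers
\eqref{five} agree.

Finally, $g$ now acts on $\cS$ and fixes $r$, so it agrees on $\Gamma$ with an
element of $V$. Since $\Gamma$ is irreducible and lies in no plane, $g$ equals
that element.
\end{proof}

\subsection{Symmetries of the curve and end of the proof}

It remains to show that the two reflections can be recognized from the curve
alone.

\begin{lemma}\label{L5}
For a regular configuration, the group
$G=\{g\in O^+(3,1):g\Gamma=\Gamma\}$ equals $V$.
\end{lemma}

\begin{proof}
The group $G$ is defined by algebraic conditions. If it were infinite, it would
contain a one-parameter subgroup. The non-trivial orbits of such a subgroup on
the sky are circular arcs or loxodromic spirals, and each meets some circle
infinitely often. Then $\Gamma$ would lie in a plane, which is false.

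So $G$ is finite and fixes a timelike vector. This vector lies in the
$(k_0,k_3)$ plane, because $V\subset G$. After a boost in that plane, which does
not affect $k_1$, $k_2$ or $V$, we have $G\subset O(3)$.

By Lemma \ref{L4}, $V$ is its own normalizer in $G$. A proper subgroup of a
finite $2$-group is never its own normalizer, so $V$ is a Sylow $2$-subgroup.
Burnside's theorem states that a Sylow subgroup lying in the center of its
normalizer has a normal complement \cite{Isaacs}. Here the complement is a
subgroup of $O(3)$ of odd order $n$, so it is generated by a rotation $\tau$
through the angle $2\pi/n$. Suppose $n\ge3$. The axis of $\tau$ is preserved by
$V$, so it is one of the three coordinate axes.

\emph{Axis $k_2$ or $k_3$.}
Then $\tau$ rotates the $(k_1,k_j)$ plane, with $j=3$ or $j=2$ respectively. Let
$P\in\Gamma$ lie over $r_O$. We claim that $k_1(\tau P)=0$. Otherwise, the two
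branches at $\tau P$ are exchanged by $\sigma_2$, and $k_2(\tau P)=0$. For
$j=3$, $\tau$ commutes with $\sigma_2$, so $\sigma_2$ exchanges the branches at
$P$, contrary to (c). For $j=2$, we have $k_2(\tau P)=\cos(2\pi/n)\,k_2(P)$, so
$k_2(P)=0$ and $\tau P=P$, contrary to $k_1(\tau P)\ne0$.

The claim implies $k_j(P)=0$, so $\tau$ fixes $P$. Having odd order, it fixes
each of the two branches. The limit of $k_1/k_j$ along a branch is then
invariant under the rotation, which means $k_1^2/k_j^2\to-1$. But by (a),
$k_1^2/k_3^2\ge0$ for real $r$ near $r_O$, and $k_1^2/k_2^2\to0$. Both cases are
excluded.

\emph{Axis $k_1$.}
The plane $k_1=0$ meets $\Gamma$ in $4d$ points, counted with multiplicity. They
lie on the conic $k_0^2=k_2^2+k_3^2$, which has the coordinate
$\zeta=(k_3+ik_2)/k_0$. The real points are those with $|\zeta|=1$, and
\[
\tau:\ \zeta\mapsto e^{\pm2\pi i/n}\zeta,\qquad
\sigma_2:\ \zeta\mapsto1/\zeta .
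\]
A zero of $\hat U_1$ of order $l$ at which $\hat U_2\neq0$ contributes two
points, each of multiplicity $l$.

If $U_2(r_O)\ge0$, a point over $r_O$ is real. Its orbit under $\tau$ consists
of $n\ge3$ real points, contrary to Lemma \ref{L3} and (c).

If $U_2(r_O)<0$, there are two points $\zeta_O^{\pm1}$ over $r_O$, each of
multiplicity two, with $|\zeta_O|\ne1$. If they are $0$ and $\infty$, then
$\tau$ acts freely on the remaining intersections. Their number $4d-4\in\{4,8\}$
would be divisible by $n$, which is impossible. Otherwise, $\tau$ and $\sigma_2$
produce $2n$ distinct points of multiplicity two, all with $k_2\neq0$. The form
$\hat U_1$, of degree at most six, then has $n\geq3$ distinct double zeros. So it
is a square, contrary to Lemma \ref{L2}.

Hence $n=1$ and $G=V$.
\end{proof}

\begin{proof}[Proof of the theorem]
By sections 2 and 3, the edge of the shadow of $\tilde\cC$ is a circle, or a
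critical curve possibly completed by a circular arc. If $\tilde\cC$ is
exceptional, its $\hat k_0,\hat k_1,\hat k_3$ are quadratic forms by Lemma
\ref{L2}, so its critical curve lies on an algebraic curve of degree at most
four.

The irreducible curve $g\Gamma$ has degree at least eight, and shares infinitely
many points with that edge. Therefore $\tilde\cC$ is regular and
$g\Gamma=\tilde\Gamma$. Lemma \ref{L5}, applied to both curves, gives
$gVg^{-1}=V$. By Lemma \ref{L4}, the numbers \eqref{five} agree and $g\in V$. On
the critical curve, the sign of $k_1$ is that of $r_O-r$, and $r$ is determined
by the point. This excludes $\sigma_1$ and $\sigma_1\sigma_2$.
\end{proof}

\subsection{The exceptional case and the cardioid}

The exclusion of Eq.~\eqref{exc} cannot be dropped. Take an extremal black hole
with $q=0$ and any $a/L\in(0,1)$. Place the observer at $\theta_O=\pi/2$ and
$r_O=a^2/(\lambda r_+^3)$. Extremality gives
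$a^2=\epsilon r_+^2+3\lambda r_+^4$, so $r_O>3r_+$.

Now $\hat k_0,\hat k_1,\hat k_3$ are real quadratic forms. The product
$(\hat k_0-\hat k_1)(\hat k_0+\hat k_1)=\hat K$ has a double zero at $r=0$,
where $\hat k_0\neq0$. So one of the two factors equals $c\,r^2$, and the
corresponding stereographic coordinates are
\begin{equation}
\alpha=\frac{\hat k_3}{c\,r^2},\qquad \beta=\frac{\hat k_2}{c\,r^2}.
\end{equation}
At $r=0$, the quadratic $\hat k_3$ has a simple zero, and the quartic
$\hat k_2^2$ has a triple zero by (b). Thus $\alpha$ and $\beta^2$ are
non-constant affine functions of $1/r$, and the curve is a parabola. Its vertex
is the visible point $\sin\psi=1$.

All parabolas are similar. Hence any two members of this family show identical
arcs around that point to suitably moving observers, although their values of
$a/L$ differ. Inverting the parabola in its focus gives an exact cardioid. The
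cusp corresponds to $r=0$ and is not part of the edge of the shadow.

\section{Constraints on the M2-brane number and the $M87^\star$ image}

We return to $\lambda=1/L^2>0$. The mass of the rotating solution is
$M=m/(G_4\Xi^2)$ \cite{CCK}. By the theorem, an arc of the critical curve of a
regular configuration determines
\begin{equation}
\mu=\frac{m}{L\,\Xi^2}=\frac{G_4M}{L}.
\end{equation}
Eq.~\eqref{dict} then yields
\begin{equation}\label{N}
N=\left(\frac{3\pi^{1/3}\,\ell_pM}{2^{5/3}\,\mu}\right)^{3/4}
=\left(\frac{3\,G_4M^2}{2\sqrt2\,\mu^2}\right)^{2/3}.
\end{equation}
The arc and the mass, in either eleven or four dimensional Planck units, thus
fix $N$. No change of spin, charge, distance, inclination or velocity can
imitate a change of $N$. The mass is needed, since $N\to cN$ together with
$\ell_pM\to c^{4/3}\ell_pM$ leaves $\mu$ unchanged.

Present observations give an angular size rather than an exact arc. This already
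implies a bound, once the frame is specified. Suppose that Carter's observer
sees a shadow of angular diameter $\theta_d<\pi$. The points $\psi=0,\pi$ of the
critical curve then have $\rho\le\theta_d/2$ and $r<r_O$. There $\Phi=p^2E$, so
$E\Phi\ge0$. Comparing the coefficients of $x^2$ in Eqs.~\eqref{R} and
\eqref{fact}, we find
\begin{equation}
\frac AK\le\frac{\epsilon r-m}{2r^3}\le\frac{2\epsilon^3}{27m^2}.
\end{equation}
The slope of the concave function $h$ decreases to $\sqrt\lambda$, so
$\Delta_O\ge\lambda(r_O^2-r^2)^2$. Eq.~\eqref{fact} now gives
\begin{equation}
\cot^2\rho=\frac{\cR(r_O)}{K\Delta_O}
<\frac{A\,(r_O^2-r^2)^2}{K\Delta_O}\le\frac{A}{\lambda K}.
\end{equation}
For every spin, charge, distance and inclination considered above, we conclude
that
\begin{equation}\label{bound}
\frac mL<\sqrt{\frac{2\epsilon^3}{27}}\;\tan\frac{\theta_d}2,\qquad
1<\epsilon<2 .
\end{equation}

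As an illustration, assume that the shadow of $M87^\star$ in Carter's frame is
no larger than the observed ring of $42\pm3\ \mu$as \cite{EHT}, so that
$\theta_d\le45\ \mu$as. Eq.~\eqref{bound} first gives $m/L<10^{-10}$. A horizon
requires $a\le m$, so $\epsilon$ and $\Xi$ differ from $1$ by less than
$10^{-20}$. A second use of Eq.~\eqref{bound} gives $\mu<3\times10^{-11}$. If
$G_4$ is Newton's constant and $M\ge3\times10^9M_\odot$, then
$\sqrt{G_4}\,M>2.7\times10^{47}$, and Eq.~\eqref{N} implies
\begin{equation}
N>10^{77}.
\end{equation}
Under these assumptions, $N=193$ is excluded. That value is close to the
solution $N\simeq192.4$ of the equation $m(N)=M$ of \cite{Belhaj} at $\ell_p=1$,
which suggests that it reflects this choice of units. Our bound is a consistency
condition within the model. It is not evidence for the model, whose internal
sphere is as large as the AdS radius.

\section{Discussion and concluding remarks}

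We have shown that an arc of the critical curve of a rotating
Kerr--Newman--(A)dS black hole, seen off the axis from a finite distance,
determines all the parameters on which that curve depends. The only exception is
an extremal AdS black hole observed from the radius \eqref{exc}. In M-theory,
this turns the dependence on $N$ found in \cite{Belhaj} into the uniqueness
statement \eqref{N}.

At $\lambda=0$, the theorem settles the Kerr--Newman problem left open in
\cite{MPO}. Compared with \cite{Hioki}, it recovers five parameters instead of
two, needs no scale on the screen, and allows any Lorentz transformation instead
of a rigid motion. The screen at infinity used there is a limiting case that we
have not treated.

Two questions remain. First, the theorem concerns exact curves. Any stability
estimate must deteriorate as $a\sin\theta_O\to0$, where the shadow becomes a
circle, and such an estimate is needed before Eq.~\eqref{N} can be applied to
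data. Second, uniqueness has been proved within the Einstein--Maxwell
truncation. M-theory also contains black holes with unequal charges and
non-trivial scalar fields, and we have not determined which of their parameters
a shadow can distinguish.

\end{document}
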